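\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\ }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\textbf{Diophantine numbers as asymmetric\\ uniqueness sets in $\ell^q$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Limani and Persson proved that a compact subset of the circle can carry a bounded function whose positive Fourier coefficients decay faster than every power, while carrying no nonzero measure with Fourier coefficients in $\ell^q$, $q<2$. We give a short, self-contained proof, for an explicit set of Diophantine numbers. The uniqueness property comes from counting divisors, and the one-sided decay from a single contour integral.
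\end{abstract}

\section{Introduction}

\subsection{One-sided versus two-sided decay}

Write $\T=\R/\Z$, let $m$ be Lebesgue measure on $\T$, and put $\widehat\mu(n)=\int_\T e^{-2\pi inx}\,d\mu(x)$. We identify sets and functions on $\T$ with their periodic lifts to $\R$. For compact $E\subset\T$, let $M(E)$ be the space of finite complex Borel measures supported in $E$. We call $E$ a \emph{uniqueness set for $\ell^q$} if the only $\mu\in M(E)$ with $\widehat\mu\in\ell^q(\Z)$ is $\mu=0$.

A.~Limani and T.~Persson \cite[Theorem~1.1]{LP} discovered that a set of almost full measure can be a uniqueness set for every $\ell^q$ with $q<2$, and still allow very fast decay of the positive frequencies. The aim of this note is to give a simpler proof of their theorem, in the following explicit form.

\begin{thm}\label{thm:main}
Let $0<\delta<1$. The compact set
\[
E=\Bigl\{x\in\T:\ \Bigl|x-\frac aN\Bigr|\ge\frac{\delta}{3N^2\log^4(eN)}
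\ \text{ for all integers } a \text{ and } N\ge1\Bigr\}
\]
has measure at least $1-\delta$, and has the following properties.
\begin{enumerate}
\item[(i)] If $\mu\in M(E)$ is nonzero, then
\[
\sum_{n\in\Z}|\widehat\mu(n)|^q=\infty,\qquad 0<q<2.
\]
\item[(ii)] There is a function $f\in L^\infty(\T,dm)$ with $|f|=\one_E$ almost everywhere, and constants $C(M)$, such that
\[
|\widehat f(n)|\le C(M)\,n^{-M},\qquad n\ge1,\quad M>0.
\]
\end{enumerate}
\end{thm}

The function in (ii) is unimodular on $E$, which is slightly more than is asserted in \cite{LP}. In particular, it is nonzero. Since $\widehat f\in\ell^2$, the range of $q$ in (i) cannot be enlarged.

\subsection{Background}

Uniqueness sets of positive measure for $\ell^q$, $q<2$, go back to D.~Newman \cite{Ne}, Y.~Katznelson \cite{Kat}, and I.~Hirschman and Y.~Katznelson \cite{HK}. The one-sided problem was solved by S.~Khrushchev \cite{Kh}; see also V.~Havin and B.~J\"oricke \cite{HJ}. He showed by duality that a compact set of positive measure carries a nonzero measure with rapidly decaying positive coefficients whenever its complementary arcs $I$ have finite \emph{Beurling--Carleson entropy} $\sum_I|I|\log(1/|I|)$. A constructive proof, which gives a bounded function, is due to A.~Limani and B.~Malman \cite{LM}. They build an analytic cut-off function from a Whitney decomposition of the complement, and estimate its derivatives of all orders.

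The proof in \cite{LP} joins these two subjects. At stage $j$, one removes $N_j$ equally spaced arcs. Kernels of increasing smoothness and a tail estimate show that a measure on the remaining set has substantial mass on a finite block of multiples of $N_j$. An inductive pigeonhole argument then selects the $N_j$ so that the blocks are disjoint and the entropy is finite. The one-sided decay is quoted from \cite{Kh,LM}.

More recently, L.~Bergqvist, A.~Limani and B.~Malman \cite{BLM} obtained a sharp asymmetry theorem in weighted $\ell^2$-spaces, again by way of Khrushchev's theorem. Their statement does not contain the one above, since $\ell^q$ is not included in any $\ell^2$-space with an unbounded weight.

\subsection{Method and organization}

We keep from \cite{LP} the plan of removing equally spaced arcs while controlling the entropy. Each half of the proof is then replaced by a direct computation.

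For (i), we use every denominator $N$ and allow the frequencies to overlap. A frequency $n$ is counted once for each of its divisors, which is harmless. Hence no smoothing, truncation or selection is needed. Averaging dilates of a bump function is Katznelson's idea \cite{Kat}. Controlling the overlaps by counting divisors is familiar from the constructions of Salem sets by R.~Kaufman \cite{Kau} and K.~Hambrook \cite{Ha}, where the measures live near the rationals rather than away from them.

For (ii), we take $f=\one_E\overline G$ with $G$ bounded and analytic, and use Cauchy's theorem to pass from $E$ to its complement, as in \cite{LM}. The difference is that we integrate over tents above the complementary arcs, instead of over the arcs themselves. Then only the size of $G$ matters, and neither a Whitney decomposition nor any derivative estimate is required. Both tools are classical. Outer functions whose modulus depends on the distance to a set were used by L.~Carleson \cite{Ca}. The contour bounds a Luzin--Privalov domain, a standard device in one-sided uniqueness problems; see for instance \cite{HJ,KO}.

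Beyond elementary analysis, we rely only on Fatou's theorem on boundary values. Section~2 treats the one-sided decay. Section~3 treats uniqueness and completes the proof of Theorem~\ref{thm:main}. Section~4, which is not needed for that proof, records a by-product.

\section{Entropy and one-sided decay}

\subsection{Outer functions}

Let $u\ge0$ be integrable on $\T$. The associated outer function is
\begin{equation}\label{eq:G}
G(z)=\exp\Bigl(-\widehat u(0)-2\sum_{k\ge1}\widehat u(k)e^{2\pi ikz}\Bigr),\qquad \Imag z>0.
\end{equation}
It is given by a convergent power series in $e^{2\pi iz}$, and
\begin{equation}\label{eq:poisson}
-\log|G(x+iy)|=\frac1\pi\int_\R\frac{y}{(x-t)^2+y^2}\,u(t)\,dt,
\end{equation}
since both sides equal $\sum_{k\in\Z}\widehat u(k)e^{-2\pi|k|y}e^{2\pi ikx}$. Thus $|G|\le1$. By Fatou's theorem, for almost every $x$ the limit $G(x)=\lim_{y\downarrow0}G(x+iy)$ exists and has modulus $e^{-u(x)}$; see \cite[Theorem~17.16]{Ru}.

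\subsection{Decay via a contour integral}

We use the entropy condition in integral form, with one logarithm to spare.

\begin{prop}\label{prop:decay}
Let $E\subset\T$ be a compact set of positive measure, and put $\rho(x)=\dist(x,E)$. If
\begin{equation}\label{eq:entropy}
\int_{\T\setminus E}\log^2\rho(x)\,dx<\infty,
\end{equation}
then there is a measurable $f$ with $|f|=\one_E$ almost everywhere, such that $\widehat f(n)=O(n^{-M})$ as $n\to+\infty$, for every $M>0$.
\end{prop}

\begin{proof}
Put $u=0$ on $E$ and $u=\log^2\rho$ off $E$. Define $G$ by \eqref{eq:G}, and let
\[
f=\one_E\,\overline G,\qquad \gamma(x)=x+i\rho(x).
\]
Then $|f|=\one_E$ almost everywhere. Note that $\rho$ is $1$-Lipschitz and $0\le\rho\le1/2$.

\step{1}{The size of $G$ on the contour}
Let $x\notin E$ and $y=\rho(x)$. If $|t-x|<y$, then $0<\rho(t)<2y\le1$, and so $u(t)\ge\log^2(2y)$. The kernel in \eqref{eq:poisson} gives this interval mass $1/2$, and $u\ge0$ elsewhere. Therefore
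\begin{equation}\label{eq:small}
|G(\gamma(x))|\le\exp\bigl(-\tfrac12\log^2(2\rho(x))\bigr),\qquad x\notin E.
\end{equation}

\step{2}{Integrating along the contour}
Fix $n\ge1$ and $\varepsilon>0$. In the half-plane $\Imag z>-\varepsilon$, the function $G(z+i\varepsilon)e^{2\pi inz}$ is a power series in $e^{2\pi iz}$ without constant term, so it has a $1$-periodic primitive. Since $\gamma$ is Lipschitz and $\gamma(1)=\gamma(0)+1$, it follows that
\[
\int_0^1G(\gamma(x)+i\varepsilon)\,e^{2\pi in\gamma(x)}\gamma'(x)\,dx=0.
\]
The integrand is bounded by $|\gamma'|\le\sqrt2$. For almost every $x\in E$ we have $\gamma(x)=x$ and $\gamma'(x)=1$, because $\rho$ attains its minimum at each point of $E$. Letting $\varepsilon\downarrow0$, we obtain by dominated convergence
\[
\overline{\widehat f(n)}=\int_EG(x)e^{2\pi inx}\,dx
=-\int_{[0,1]\setminus E}G(\gamma(x))\,e^{2\pi in\gamma(x)}\gamma'(x)\,dx.
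\]
Now insert \eqref{eq:small} and write $t=2\rho(x)$. Considering $t\le n^{-1/2}$ and $t>n^{-1/2}$ separately, we get
\[
|\widehat f(n)|\le\sqrt2\,\sup_{0<t\le1}e^{-\frac12\log^2t-\pi nt}
\le\sqrt2\,\max\bigl(e^{-\frac18\log^2n},\,e^{-\pi\sqrt n}\bigr).
\]
This is $O(n^{-M})$ for every $M$.
\end{proof}

\section{Diophantine sets of uniqueness in $\ell^q$}

\subsection{The building blocks}

Given radii $0<r_N\le1/(2N)$, define
\begin{equation}\label{eq:E}
U_N=\bigcup_{a=0}^{N-1}\Bigl(\frac aN-r_N,\ \frac aN+r_N\Bigr)\subset\T,
\qquad E=\T\setminus\bigcup_{N\ge1}U_N.
\end{equation}
The set $E$ is compact, and the $N$ arcs of $U_N$ are disjoint. The normalized indicator $\phi_N=\one_{U_N}/(2Nr_N)$ has $\widehat{\phi_N}(0)=1$, and for $n\ne0$,
\begin{equation}\label{eq:phi}
\widehat{\phi_N}(n)=\frac{\sin(2\pi nr_N)}{2\pi nr_N}\quad\text{if }N\mid n,
\qquad \widehat{\phi_N}(n)=0\quad\text{otherwise}.
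\end{equation}

We also recall that the number $\tau(n)$ of positive divisors of $n\neq0$ satisfies
\begin{equation}\label{eq:div}
\tau(n)\le C_\eta|n|^\eta\qquad\text{for every }\eta>0.
\end{equation}
Indeed, if $|n|=\prod P^k$ is the prime factorization, then $\tau(n)|n|^{-\eta}=\prod(k+1)P^{-k\eta}$. The factors with $P\ge2^{1/\eta}$ are at most $1$. There are fewer than $2^{1/\eta}$ other factors, and each is at most $\sup_{k\ge0}(k+1)2^{-k\eta}$.

\subsection{Uniqueness via divisor counting}

\begin{prop}\label{prop:uniq}
Let $1<q<2$ and $1/p+1/q=1$. If $\sum_Nr_N^s=\infty$ for some $s\in(1/p,1]$, then the set $E$ in \eqref{eq:E} is a uniqueness set for $\ell^q$.
\end{prop}

\begin{proof}
Let $\mu\in M(E)$ with $\widehat\mu\in\ell^q$. Since $\ell^q\subset\ell^2$, the measure $\mu$ has a density in $L^2$. As $\phi_N$ vanishes on $E$, Parseval's identity and \eqref{eq:phi} give
\[
0=\int_\T\phi_N\,d\mu
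=\widehat\mu(0)+\sum_{n\ne0,\ N\mid n}\widehat\mu(n)\,\frac{\sin(2\pi nr_N)}{2\pi nr_N}.
\]
Using $|(\sin t)/t|\le\min(1,|t|^{-1})\le|t|^{-s}$, we deduce that
\[
|\widehat\mu(0)|\,r_N^s\le\sum_{n\ne0,\ N\mid n}\frac{|\widehat\mu(n)|}{|n|^s}.
\]
Sum over $N\ge1$ and apply H\"older's inequality:
\[
|\widehat\mu(0)|\sum_{N\ge1}r_N^s
\le\sum_{n\ne0}|\widehat\mu(n)|\,\frac{\tau(n)}{|n|^s}
\le\|\widehat\mu\|_{\ell^q}\Bigl(\sum_{n\ne0}\frac{\tau(n)^p}{|n|^{sp}}\Bigr)^{1/p}.
\]
The right-hand side is finite by \eqref{eq:div}, because $sp>1$. Hence $\widehat\mu(0)=0$. For each $k\in\Z$, the measure $e^{-2\pi ikx}\,d\mu(x)$ satisfies the same hypotheses as $\mu$, so $\widehat\mu(k)=0$ as well. Thus $\mu=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The set in the theorem is the set \eqref{eq:E} with
\[
r_N=\frac{\delta}{3N^2\log^4(eN)}.
\]
The implied constants below may depend on $\delta$ and $s$.

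\step{1}{Measure}
Comparing the sum with an integral, we have
\[
m(\T\setminus E)\le\sum_{N\ge1}2Nr_N
\le\frac{2\delta}3\Bigl(1+\int_1^\infty\frac{dx}{x\log^4(ex)}\Bigr)=\frac{8\delta}9.
\]

\step{2}{Uniqueness}
The spaces $\ell^q$ increase with $q$, so we may assume that $1<q<2$. Then $p>2$, and we can choose $s$ with $1/p<s<1/2$. Since $r_N^s\gtrsim1/N$, Proposition~\ref{prop:uniq} gives (i).

\step{3}{Entropy}
On each arc of $U_N$, the function $\rho=\dist(\cdot,E)$ is at least the distance to the nearer endpoint of that arc. Since $\log^2t$ decreases on $(0,1]$,
\[
\int_{\T\setminus E}\log^2\rho\,dm
\le\sum_{N\ge1}2N\int_0^{r_N}\log^2t\,dt
\lesssim\sum_{N\ge1}Nr_N\log^2r_N
\lesssim\sum_{N\ge1}\frac1{N\log^2(eN)}.
\]
The last series converges, so Proposition~\ref{prop:decay} gives (ii). \qed

\section{Uniqueness versus non-uniqueness}

Hirschman and Katznelson \cite{HK} showed that the classes of uniqueness sets for $\ell^q$, $1<q<2$, are all different; another proof is given in \cite[Section~4]{LP}. Proposition~\ref{prop:uniq} shows that the usual sets of Diophantine numbers already separate these classes.

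\begin{cor}
Let $\kappa>2$, and let $E$ be the set \eqref{eq:E} with $r_N=cN^{-\kappa}$, where $c>0$ is so small that $\sum_N2Nr_N<1$. Then $m(E)>0$, and for $1<q<2$ the following hold.
\begin{enumerate}
\item[(a)] If $q<\kappa/(\kappa-1)$, then $E$ is a uniqueness set for $\ell^q$.
\item[(b)] If $q>\kappa/(\kappa-1)$, then $\widehat{\one_E}\in\ell^q$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $m(E)\ge1-\sum_N2Nr_N>0$. Part (a) is Proposition~\ref{prop:uniq} with $s=1/\kappa$. For (b) we use the classical dyadic argument of Bernstein and Sz\'asz. For $0<h<1$, adding the contributions of the removed arcs and splitting the sum at $N=h^{-1/\kappa}$ gives
\[
\|\one_E(\cdot+h)-\one_E\|_{L^2}^2\le\sum_{N\ge1}2N\min(h,2r_N)\lesssim h^{1-2/\kappa}.
\]
Take $h=2^{-j}/3$ with $j\ge0$, so that $|e^{2\pi inh}-1|\ge1$ for $2^j\le|n|<2^{j+1}$. Parseval's identity and H\"older's inequality yield
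\[
\sum_{2^j\le|n|<2^{j+1}}|\widehat{\one_E}(n)|^q
\lesssim2^{j(1-q/2)}\,2^{-j(1-2/\kappa)q/2}=2^{j(1-q+q/\kappa)}.
\]
This is summable in $j$ when $q>\kappa/(\kappa-1)$.
\end{proof}

\end{document}
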